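# Short proofs of the Bezuglyi–Dooley–Kwiatkowski theorems on homeomorphisms of the Cantor set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezuglyi, Dooley and Kwiatkowski showed that the closure of the odometers is the set of moving homeomorphisms in the weak topology, and the set of aperiodic homeomorphisms in the uniform topology. We give a short self-contained proof that uses no Euler circuits, Rokhlin lemma or marker lemma. The main new step is that, for an aperiodic map, a clopen set meeting every orbit splits into two such sets: the points whose first return lies to their right, and those whose first return lies to their left. We also give a short proof of their theorem comparing six topologies, and correct one of its clauses.

## 1. Statements and background

Let $\Omega$ be a Cantor set with a compatible metric $d$. Throughout, $S,T\in\mathrm{Homeo}(\Omega)$, the letter $F$ denotes a clopen set, and measures are finite positive Borel measures. Partitions are finite and have nonempty clopen atoms. Put
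$$E(S,T)=\{x:Sx\ne Tx\}\cup\{x:S^{-1}x\ne T^{-1}x\}.$$
Write $(\mu\circ S)(A)=\mu(SA)$, and let $\|\nu\|=\sup\{|\int f\,d\nu|:f\in C(\Omega),\ |f|\le1\}$ be the total variation norm.

The paper [BDK] studies six topologies. In each, a basic neighbourhood of $T$ consists of the $S$ for which finitely many of the following quantities are less than some $\varepsilon$. Restricting $\mu$ to probability measures gives the same topologies.

| Topology | Quantities |
|---|---|
| $\tau$ (uniform) | $\mu(E(S,T))$ |
| $\tau'$ | $\sup_F\mu(SF\triangle TF)$ |
| $\tau''$ | $\Vert\mu\circ S-\mu\circ T\Vert$ |
| $\tau_w$ (weak) | $d_w(S,T)=\sup_x d(Sx,Tx)+\sup_x d(S^{-1}x,T^{-1}x)$ |
| $p$ | $0$ if $SF=TF$, and $1$ otherwise |
| $\bar p$ | $\mu(SF\triangle TF)+\mu(S^{-1}F\triangle T^{-1}F)$ |

We use the following classes of homeomorphisms.

- $\mathcal{A}p$, $\mathcal{M}in$ and $\mathcal{T}t$ consist of the maps with no finite orbit, with all orbits dense, and with some orbit dense, respectively.
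- $\mathcal{M}ov$ consists of the *moving* maps, for which $TF\setminus F$ and $F\setminus TF$ are nonempty whenever $F\ne\emptyset,\Omega$. Taking complements shows that this is equivalent to: $TF\subset F$ only for $F=\emptyset,\Omega$.
- $\mathcal R(1)$ consists of the maps of *rank one*. These have a refining sequence of clopen towers $(F,TF,\dots,T^{n-1}F)$ whose levels generate the topology.
- $\mathcal{O}d$ consists of the *odometers*. These are the conjugates of $y\mapsto y+1$ on an infinite group $\varprojlim\mathbb Z/n_t\mathbb Z$, where $n_t\mid n_{t+1}$.
- $\mathcal U\subset\mathcal{O}d$ consists of the maps $hUh^{-1}$, where $Uy=y+1$ is the *universal odometer* on $\hat{\mathbb Z}=\varprojlim\mathbb Z/t!\,\mathbb Z$ and $h:\hat{\mathbb Z}\to\Omega$ is a homeomorphism.

For every $N$, the residue classes $a+N\hat{\mathbb Z}$ form a partition of $\hat{\mathbb Z}$ which $U$ permutes cyclically.

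There are two principal results in [BDK], and we prove both. Numbering refers to the arXiv version. One is the closure theorem announced in its abstract and introduction (Theorems 4.3, 4.8 and 4.13, and Corollary 4.9(1)).

**Theorem A.**

(a) *The $\tau_w$-closure of each of $\mathcal U,\mathcal{O}d,\mathcal R(1),\mathcal{M}in,\mathcal{T}t$ is $\mathcal{M}ov$.*

(b) *The $\tau$-closure of each of $\mathcal U,\mathcal{O}d,\mathcal R(1),\mathcal{M}in,\mathcal{T}t\cap\mathcal{A}p$ is $\mathcal{A}p$. Moreover, for each aperiodic $T$ there are $S_1,S_2,\ldots\in\mathcal U$ such that the sets $\{x:S_kx\neq Tx\}$ are pairwise disjoint.*

The other is the comparison of the topologies (Theorem 1.3, called there the "first main result").

**Theorem B.** *We have*
$$\tau=\tau'\supsetneq\tau''\supsetneq\bar p,\qquad \tau_w=p\supsetneq\bar p,$$
*and $p$ is comparable with neither $\tau$ nor $\tau''$.*

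Theorem B contains every assertion of [BDK, Theorem 1.3] except the last, that $\tau''$ and $\bar p$ are not comparable. That assertion is false, as Step 3 of Section 5 shows.

### Previous proofs

**Theorem A(a).** The proof in [BDK] assigns balancing multiplicities to the edges of a transition graph and takes an Euler circuit of the resulting multigraph. It then subdivides $\Omega$ along the circuit and completes the resulting tower to an odometer.

Hochman [Ho] later proved that the universal odometer is generic among transitive maps, using a correspondence with subshifts over the Hilbert cube. Shimomura [S1, §2] approximates maps by conjugating a model system along a partition. The link between moving and chain transitive maps is recorded in [BNS, Theorem 10.3].

**Theorem A(b).** The difficulty is to find a clopen set of small measure that meets every orbit. For this, [BDK] quotes the Rokhlin lemma of Bezuglyi, Dooley and Medynets [BDM], which is proved by inductive surgery on towers followed by averaging. I know two shorter routes through the literature.

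- One can use Krieger's marker lemma (see [Ho, Lemma 6.3]), proved by greedy induction over a fine cover, and then choose a translate of small measure.
- One can use the basic sets of Medynets [M], which Shimomura [S2, Theorem 2.15] constructs by embedding $\Omega$ in $\mathbb R$ and taking infima of orbits. One then chooses a translate of small measure and thickens it by regularity.

**Theorem B.** Most of the proof in [BDK] is delegated to the companion paper [BDK′]. The measure-preserving prototype of $\tau=\tau'$ is due to Halmos [Ha].

### What is new

1. In A(b), the constructions above are replaced by one explicit formula (Lemma 1). It needs no fine cover, no tall towers and no selection by measure. As a result, one sequence of odometers works for all measures at once. I have not found this argument elsewhere. The idea of using the order of $\mathbb R$ comes from [S2] and from the Slaman–Steel marker lemma.
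2. In A(a), any closed walk through all *vertices* suffices. The multiplicities, Euler's theorem, the subdivision and the completion of a tower all disappear. The ingredients here are known, and the conjugation step is that of [S1]. The gain is in how little is needed.
3. In Theorem B, the equality $\tau=\tau'$ is reduced to one averaging inequality, and the relation between $\tau''$ and $\bar p$ is corrected.

None of the results cited above is used below. Theorem A needs only compactness and Brouwer's theorem that all nonempty compact, metrizable, zero-dimensional spaces without isolated points are homeomorphic. In particular, all nonempty clopen subsets of Cantor sets are homeomorphic.

## 2. The easy inclusions

We have
$$\mathcal U\subset\mathcal{O}d\subset\mathcal R(1)\subset\mathcal{M}in\subset\mathcal{T}t\cap\mathcal{A}p,\qquad \mathcal{T}t\subset\mathcal{M}ov.$$
Only two of these inclusions need comment. If $T$ has rank one, $x\in\Omega$ and $V$ is a nonempty open set, then a sufficiently late tower contains $x$ and has a level inside $V$. So $T$ is minimal.

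Suppose next that $T$ has a dense orbit and $TF\subset F$. The open set $F\setminus TF$ meets that orbit at most once. It is therefore empty, since $\Omega$ has no isolated points. So $F$ is invariant, and hence equals $\emptyset$ or $\Omega$.

The set $\mathcal{M}ov$ is $\tau_w$-closed. Indeed, if $TF\subset F$ with $F\ne\emptyset,\Omega$, then $SF\subset F$ whenever $d_w(S,T)<\operatorname{dist}(F,F^c)$.

The set $\mathcal{A}p$ is $\tau$-closed. Indeed, if $\mu$ is counting measure on a finite orbit of $T$, then $\mu(E(S,T))<1$ forces $S=T$ on that orbit.

For Theorem A it remains to approximate by elements of $\mathcal U$.

## 3. Proof of Theorem A(a)

Let $T$ be moving and let $\varepsilon>0$. Choose a partition $\mathcal P$ such that $A$, $TA$ and $T^{-1}A$ have diameter less than $\varepsilon$ for every atom $A$. Write $A\to A'$ if $TA\cap A'\ne\emptyset$.

The union $F$ of the atoms reachable from a given atom is nonempty and satisfies $TF\subset F$, so $F=\Omega$. Concatenating walks, we get a closed walk $(A_i)_{i\in\mathbb Z/N\mathbb Z}$ that visits every atom, possibly with repetitions. Define $c:\hat{\mathbb Z}\to\mathcal P$ by $c(y)=A_{y\bmod N}$. Then
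$$c\text{ is locally constant and onto, and }c(y)\to c(Uy)\text{ for all }y.\tag{1}$$

By Brouwer's theorem there is a homeomorphism $h:\hat{\mathbb Z}\to\Omega$ that maps each fibre $c^{-1}(A)$ onto $A$. Put $S=hUh^{-1}$.

Let $x\in\Omega$, and let $A$ and $A'$ be the atoms containing $x$ and $Sx$. By (1), $A\to A'$. Hence $TA\cup A'$ and $A\cup T^{-1}A'$ both have diameter less than $2\varepsilon$. The first set contains $Tx$ and $Sx$. The second contains $S^{-1}(Sx)$ and $T^{-1}(Sx)$. Therefore $d_w(S,T)\le4\varepsilon$. ∎

## 4. Proof of Theorem A(b)

Call a clopen set $B$ a *section* for $T$ if it meets every forward orbit. By compactness, $\Omega=\bigcup_{j=0}^MT^{-j}B$ for some $M$, so every orbit visits $B$ with bounded gaps in both directions. The return time
$$r(x)=\min\{n\ge1:T^nx\in B\}\qquad(x\in B)$$
is bounded and locally constant. Thus the return map $R:B\to B$, $Rx=T^{r(x)}x$, is continuous.

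**Lemma 1.** *If $T$ is aperiodic, every section $B$ is a disjoint union of two sections.*

*Proof.* Regard $\Omega$ as a subset of $\mathbb R$ and put
$$B^+=\{x\in B:Rx>x\},\qquad B^-=\{x\in B:Rx<x\}.$$
These sets are open and disjoint. They cover $B$ because $R$ has no fixed point, so they are clopen. If a forward orbit missed one of them, its successive visits $x,Rx,R^2x,\dots$ to $B$ would form a monotone sequence. The limit of this sequence would be a fixed point of $R$. ∎

The second lemma is the classical stacking of the columns of Kakutani's skyscraper.

**Lemma 2.** *If $B$ is a section for $T$, then some $S\in\mathcal U$ agrees with $T$ outside $B$.*

*Proof.* Let $n_1,\dots,n_q$ be the values of $r$, and let $C_i=r^{-1}(n_i)$. Sorting points by their last strictly earlier visit to $B$ shows that the sets $T^jC_i$, with $1\le i\le q$ and $1\le j\le n_i$, partition $\Omega$.

Put $N=n_1+\dots+n_q$ and $a_i=n_1+\dots+n_{i-1}$. Choose homeomorphisms $h_i:a_i+N\hat{\mathbb Z}\to C_i$ and define
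$$h(y+j)=T^jh_i(y)\qquad(y\in a_i+N\hat{\mathbb Z},\ 1\le j\le n_i).$$
The numbers $a_i+j$ run once through $1,\dots,N$, so $h:\hat{\mathbb Z}\to\Omega$ is a homeomorphism. For $z=y+j$ we have $h(z+1)=Th(z)$ if $j<n_i$, and $h(z)\in B$ if $j=n_i$. So $S=hUh^{-1}$ agrees with $T$ outside $B$. ∎

Now let $T$ be aperiodic. By Lemma 1 we can split repeatedly into sections:
$$\Omega=B_1\sqcup B_1',\qquad B_1'=B_2\sqcup B_2',\qquad\dots$$
Lemma 2 gives $S_k\in\mathcal U$ equal to $T$ outside $B_k$. Then $E(S_k,T)\subset B_k\cup TB_k$. The sets $B_k$ are pairwise disjoint, so for every measure $\mu$,
$$\sum_k\mu(E(S_k,T))\le2\mu(\Omega).$$
Hence $S_k\to T$ in $\tau$. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Fix $T$, and for variable $S$ put $D=\{y:S^{-1}y\ne T^{-1}y\}$. Then $E(S,T)=D\cup T^{-1}D$. Since $\mu\circ T^{-1}$ is again a measure, the quantities $\mu(D)$ also define the $\tau$-neighbourhoods of $T$.

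**Step 1: $\tau=\tau'$.** It suffices to prove
$$\tfrac12\mu(D)\le\sup_F\mu(SF\triangle TF)\le\mu(D).$$
A point $y$ lies in $SF\triangle TF$ if and only if $F$ contains exactly one of $S^{-1}y$ and $T^{-1}y$. This gives the upper bound.

For the lower bound we use Erdős's random-cut argument. Take a partition into atoms of diameter less than $\delta$, and let $F$ be a uniformly random union of atoms. Each point of
$$D_\delta=\{y:d(S^{-1}y,T^{-1}y)\ge\delta\}$$
lies in $SF\triangle TF$ with probability $\frac12$. So some $F$ has $\mu(SF\triangle TF)\ge\frac12\mu(D_\delta)$. Now let $\delta\to0$.

**Step 2: $\tau\supset\tau''$.** Since $\int f\,d(\mu\circ S)=\int f\circ S^{-1}\,d\mu$, we have
$$\|\mu\circ S-\mu\circ T\|\le2\mu(D).\tag{2}$$

**Step 3: $\tau''\supset\bar p$.** Given $\mu$ and $F$, define two measures, independent of $S$, by
$$\alpha(A)=\mu(A\cap TF),\qquad\beta(A)=\mu(T^{-1}(A\cap F)).$$
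The clopen set $G=T^{-1}F\setminus S^{-1}F$ satisfies $TG\subset F$ and $SG\cap F=\emptyset$. Hence
$$\begin{aligned}
\mu(TF\setminus SF)&=\alpha(TF)-\alpha(SF)\le\|\alpha\circ S-\alpha\circ T\|,\\
\mu(T^{-1}F\setminus S^{-1}F)&=\beta(TG)-\beta(SG)\le\|\beta\circ S-\beta\circ T\|.
\end{aligned}$$
The same bounds for $F^c$ control the other halves of the two symmetric differences.

**Step 4: $\tau_w=p\supset\bar p$.** Take a partition whose atoms and their $T$-images have diameter less than $\varepsilon$. If $SA=TA$ for every atom $A$, then $d_w(S,T)\le2\varepsilon$.

Conversely, let $F\ne\emptyset,\Omega$ and suppose $d_w(S,T)<\operatorname{dist}(TF,T(F^c))$. Then $SF\subset TF$ and $S(F^c)\subset T(F^c)$, so $SF=TF$. Thus $\tau_w=p$.

If $S$ and $T$ give the same images of $F$ and of $T^{-1}F$, then the $\bar p$-quantities for $F$ vanish. Thus $p\supset\bar p$.

**Step 5: there are no other inclusions.** Identify $\Omega$ with $\{0,1\}^{\mathbb N}$. Let $I$ be the identity, $[w]$ the cylinder of a word $w$, and $\varphi_k$ the map that flips the $k$-th coordinate.

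*First, $\tau''\not\subset p$.* Each clopen set is $\varphi_k$-invariant for large $k$, so $\varphi_k\to I$ in $p$. But $\|\delta_x\circ\varphi_k-\delta_x\|=2$ for every point mass $\delta_x$. It follows also that $\tau\not\subset p$ and $\tau''\ne\bar p$.

*Second, $p\not\subset\tau$.* For $k\ge1$, let $\psi_k$ flip all coordinates on $[0^k1]\cup[1^k0]$ and be the identity elsewhere. These sets are pairwise disjoint, so $\psi_k\to I$ in $\tau$. But $\psi_k[0]\ne[0]$ for all $k$. It follows also that $p\not\subset\tau''$ and $p\ne\bar p$.

*Third, $\tau\not\subset\tau''$.* Let $\lambda$ be the fair coin measure, and let $\mu_1,\dots,\mu_n$ and $\varepsilon>0$ be given. By the Lebesgue–Radon–Nikodym theorem, $\mu_i=g_i\lambda+\sigma_i$ with $g_i\in L^1(\lambda)$ and $\sigma_i\perp\lambda$. By regularity, there is a clopen set $C$ with $\lambda(C)>\frac12$ and $\sum_i\sigma_i(C)<\varepsilon/3$.

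For large $k$ we have $\varphi_kC=C$. Let $S_k$ equal $\varphi_k$ on $C$ and the identity elsewhere. This map preserves $\lambda$, so applying (2) to $\sigma_i$ gives
$$\|\mu_i\circ S_k-\mu_i\|\le\|g_i\circ\varphi_k-g_i\|_{L^1(\lambda)}+2\sigma_i(C).$$
The first term tends to $0$, because $g_i$ is an $L^1$-limit of functions of finitely many coordinates. So every $\tau''$-neighbourhood of $I$ contains a map $S$ with $\lambda(E(S,I))>\frac12$. ∎

## 6. Two further closures

The last two paragraphs of Section 3 use nothing about $U$ or $T$ except the choice of $\mathcal P$ and property (1). So, for any $T$, any homeomorphism $U$ of a Cantor set that admits a map $c$ satisfying (1) has a conjugate within $4\varepsilon$ of $T$. This gives two more results of [BDK].

**Corollary 3** ([BDK, Theorem 2.1(2)]). *$\mathcal{A}p$ is dense in $\tau_w$, and hence in $\bar p$.*

*Proof.* Given $T$, use the aperiodic map $(x,y)\mapsto(Tx,y+1)$ on $\Omega\times\hat{\mathbb Z}$, and let $c(x,y)$ be the atom containing $x$. ∎

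**Corollary 4** ([BDK, Theorem 4.11], whose second "or" should read "and"). *The maps of finite order and the pointwise periodic maps have the same $\tau_w$-closure. It consists of the $T$ for which no clopen $F$ satisfies $TF\subsetneq F$.*

*Proof.* If $TF\subsetneq F$ and $SF=TF$, then no point of $F\setminus SF$ is $S$-periodic. Since $p=\tau_w$, such a $T$ is not a limit of pointwise periodic maps.

Suppose there is no such $F$, and let $A\to A'$. The union $F$ of the atoms reachable from $A'$ satisfies $TF\subset F$, so $TF=F$. Since $TA$ meets $F$, the atom $A$ lies in $F$. Thus every edge, and so every atom, lies on a closed walk.

For each atom $A$ choose such a walk, of length $N_A$. On $\bigsqcup_A(\mathbb Z/N_A\mathbb Z)\times\Omega$ use the finite-order map $(i,x)\mapsto(i+1,x)$, and let $c(i,x)$ be the $i$-th atom of the corresponding walk. Then (1) holds. ∎
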